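# Sharp slice bounds and symmetry thresholds for the spectral $p$-norm of hypermatrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nikiforov bounded the spectral $r$-norm of an $r$-matrix by the largest geometric mean of the entrywise $\ell^1$-norms of the $r$ slices through a nonzero entry. We show that these $\ell^1$-norms can be replaced by spectral norms of the slices, which detect cancellation, and we extend the bound to every $1\le p\le r$. For $p=r$ our slice norm is the smallest invariant norm for which the bound holds, and we determine all cases of equality. We also prove Nikiforov's conjecture on nonnegative symmetric $r$-matrices, with the optimal exponent: the spectral $p$-norm always equals the $p$-spectral radius if and only if $p\ge r\log r/\log r!$. More generally, we find the sharp comparison constant for every $p$ and every symmetry group.

## 1. Introduction

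### Notation

Let $r\ge2$. Throughout, $A=(a_\alpha)$ is a nonzero complex $r$-matrix indexed by $\alpha=(\alpha_1,\dots,\alpha_r)\in[n_1]\times\dots\times[n_r]$. It has *order $n$* if all $n_k=n$. We put $\operatorname{supp}A=\{\alpha:a_\alpha\ne0\}$. The *slice* $A^k_s$ is the $(r-1)$-matrix obtained by fixing $\alpha_k=s$.

For a tuple $x=(x^1,\dots,x^r)$ with $x^k\in\mathbb C^{n_k}$, write
$$x(\alpha)=x^1_{\alpha_1}\cdots x^r_{\alpha_r},\qquad A(x)=\sum_\alpha a_\alpha x(\alpha),\qquad A\circ x=\big(a_\alpha x(\alpha)\big)_\alpha .$$
A *weight* is a tuple of positive vectors. Products, powers and absolute values of tuples are entrywise, $|A|=(|a_\alpha|)$, and $|\cdot|_p$ is the entrywise $\ell^p$-norm. For $\mathbf p\in[1,\infty]^r$ let
$$\|A\|_{\mathbf p}=\max\{|A(x)|:\ |x^k|_{p_k}\le1\text{ for all }k\}.$$
As in [N1], the vectors are complex. If all $p_k=p$, this is the *spectral $p$-norm* $\|A\|_p$. Note that $\|A\|_\infty\le|A|_1$.

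### 1.1 Slice bounds

Extending results of Schur, of Hardy, Littlewood and Pólya [HLP, Theorem 273], and of Kolotilina [K], the main theorem of Nikiforov [N1] states that
$$\|A\|_r^r\le\max_{\alpha\in\operatorname{supp}A}\ \prod_{k=1}^r|A^k_{\alpha_k}|_1. \tag{1}$$

Sharper estimates come from weighted tests: the multilinear Schur test [GT], the Collatz–Wielandt principle [FGH], and the hypergraph labelings of Lu and Man [LM] and Liu and Lu [LL]. Like (1), these depend only on $|A|$. At $p=r$ none of them can therefore give a bound below $\||A|\|_r$.

The multilinear Riesz–Thorin theorem does detect cancellation. It gives
$$\|A\|_r^r\le\prod_{k=1}^r\max_s\|A^k_s\|_\infty . \tag{2}$$
However, (2) loses the essential feature of (1), which multiplies only slices through a common nonzero entry. Our first theorem improves both (1) and (2).

**Theorem 1.** *Let $1\le p\le r$, and define $q\in[1,\infty]$ by $\frac rp=1+\frac{r-1}q$. Then*
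$$\|A\|_p^r\le\max_{\alpha\in\operatorname{supp}A}\ \prod_{k=1}^r\|A^k_{\alpha_k}\|_q . \tag{3}$$
*In particular,*
$$\|A\|_r^r\le\max_{\alpha\in\operatorname{supp}A}\ \prod_{k=1}^r\|A^k_{\alpha_k}\|_\infty . \tag{4}$$

Call a norm on the $(r-1)$-matrices of order $n$ *invariant* if it is unchanged by permuting parallel slices and by multiplying a slice by a unimodular number. Both $|\cdot|_1$ and $\|\cdot\|_\infty$ are invariant.

**Theorem 2.**

*(a) The exponent $q$ in (3) cannot be decreased. For $p>r$, inequality (3) fails for every $q$.*

*(b) Let $N$ be an invariant norm. The inequality $\|A\|_r^r\le\max_{\alpha\in\operatorname{supp}A}\prod_kN(A^k_{\alpha_k})$ holds for all $A$ of order $n$ if and only if $N\ge\|\cdot\|_\infty$.*

*(c) Let $r\ge3$, let $n$ be a power of $2$, and let $t$ be a positive integer. There is a $(0,\pm1)$-valued $r$-matrix with equality in (4) and*
$$\|A\|_r=n^{r/2}t^{1-1/r},\qquad \||A|\|_r=n^{r-1}t^{1-1/r},$$
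*for which (2) gives only $\|A\|_r\le n^{r/2}t$.*

Thus (4) can be exact while (1), (2) and every bound depending only on $|A|$ lose unbounded factors. If $A\ge0$ or $r=2$, then (4) coincides with (1), and part (b) shows that no invariant slice norm does better.

Section 2 proves a weighted form of Theorem 1 with unequal exponents. Its optimized value at $p=r$ is at most $\||A|\|_r$ for *every* $A$. Section 4 characterizes equality in (4), and also in (1).

### 1.2 Symmetry

For real symmetric $A$, the *$p$-spectral radius* $\eta^{(p)}(A)$ is the maximum of $|A(z,\dots,z)|$ over real $z$ with $|z|_p=1$. The second theorem of [N1] says that $\eta^{(p)}(A)=\|A\|_p$ if $A\ge0$ and $p\ge r$. Conjecture 3 of [N1] asserts that, for $r\ge3$, this holds for all $p\ge p_0(r)$, for some $p_0(r)\in(1,2)$.

The best previous result I know is the range $p\ge2$, due to Nikiforov [N2], who also treated symmetry in a single pair of indices. At the other end, Sarantopoulos [S] proved $\|A\|_p\le (r^{r/p}/r!)\,\eta^{(p)}(A)$ for $1\le p\le r/(r-1)$.

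We solve the problem for every symmetry group. Let $G\le S_r$ be nontrivial, and write $Gk$ for the orbit of $k$. Call $A$ of order $n$ *$G$-symmetric* if $a_{\alpha_{g(1)},\dots,\alpha_{g(r)}}=a_\alpha$ for all $g\in G$. Let $\eta_G^{(p)}(A)$ be the maximum of $|A(x)|$ over real tuples with $|x^k|_p=1$ and $x^{g(k)}=x^k$ for all $g\in G$ and all $k$. For $G=S_r$ this is $\eta^{(p)}(A)$. With $K$ ranging over subgroups, put
$$C_p(G)=\max_{K\le G}\frac{|K|}{|G|}\prod_{k=1}^r\Big(\frac{|Gk|}{|Kk|}\Big)^{1/p},\qquad p(G)=\max_{K\le G,\ K\ne G}\frac{\sum_k\log(|Gk|/|Kk|)}{\log(|G|/|K|)} .$$
Then $C_p(G)\ge1$, with equality exactly when $p\ge p(G)$.

**Theorem 3.** *Let $1\le p<\infty$. Every nonnegative $G$-symmetric $A$ satisfies*
$$\eta_G^{(p)}(A)\le\|A\|_p\le C_p(G)\,\eta_G^{(p)}(A).$$
*One $(0,1)$-matrix of order $r$ attains the upper bound for all $p$. If $p>p(G)$, every tuple $x$ attaining $\|A\|_p$ satisfies $|x^{g(k)}|=|x^k|$ for all $g\in G$ and all $k$.*

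**Corollary 4.** *Every nonnegative symmetric $r$-matrix satisfies the sharp inequality*
$$\|A\|_p\le\max\{1,\ r^{r/p}/r!\}\ \eta^{(p)}(A)\qquad(1\le p<\infty).$$
*Hence $\|A\|_p=\eta^{(p)}(A)$ for all such $A$ if and only if*
$$p\ge p_0(r):=\frac{r\log r}{\log r!}.$$
*For $r\ge3$ we have $1<p_0(r)<2$, so Conjecture 3 of [N1] is true.*

For example, $p_0(3)=1.839\ldots$, and $p_0(r)\to1$ as $r\to\infty$. The group generated by a transposition has $p(G)=2$, which recovers the theorem of [N2]. The group generated by an $r$-cycle has $p(G)=r$.

Theorem 3 rests on a sharp permanent inequality for arbitrary permutation groups (Theorem 10). Its case $G=S_r$ is a theorem of Bristiel and Caputo [BC]. Our proof does not use theirs.

## 2. Proof of Theorem 1

The following lemma supplies the locality missing from (2). It is obvious for $A\ge0$. For general $A$ it needs an argument, because shrinking individual entries can increase the norm.

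We use the Cauchy probability measure $d\nu(t)=dt/(\pi(1+t^2))$ on $\mathbb R$. Its classical Fourier transform gives
$$\int\rho^{it}\,d\nu(t)=e^{-|\log\rho|}=\rho\qquad(0<\rho\le1). \tag{5}$$

**Lemma 5 (localization).** *For every weight $w$ and every $\mathbf p$,*
$$\|A\circ w\|_{\mathbf p}\le\|A\|_{\mathbf p}\max_{\alpha\in\operatorname{supp}A}w(\alpha).$$

*Proof.* Let $m$ be the maximum. Applying (5) to $\rho=w(\alpha)/m$ for each $\alpha\in\operatorname{supp}A$ gives
$$A\circ w=m\int m^{-it}\,(A\circ w^{it})\,d\nu(t).$$
Off the support, both sides vanish. The vectors of $w^{it}$ have unimodular entries, so $\|A\circ w^{it}\|_{\mathbf p}=\|A\|_{\mathbf p}$. The triangle inequality finishes the proof. ∎

The next lemma is Riesz–Thorin interpolation with change of weights, as in Stein and Weiss [SW]. We include the standard proof.

**Lemma 6.** *Let $\theta_1,\dots,\theta_\ell>0$ have sum $1$. For $1\le k\le \ell$, let $v_k$ be a weight and let $\mathbf q_k=(q_{k1},\dots,q_{kr})\in[1,\infty]^r$. Suppose $1/p_j=\sum_k\theta_k/q_{kj}>0$ for all $j$, and put $v=\prod_kv_k^{\theta_k}$. Then*
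$$\|A\circ v\|_{\mathbf p}\le\prod_k\|A\circ v_k\|_{\mathbf q_k}^{\theta_k}.$$

*Proof.* For a weight $y$ put $\phi(y)=\|A\circ y\|_\infty$. Let $y_0,y_1$ be weights, and let $u$ be a tuple with entries of modulus at most $1$. The entire function $z\mapsto A(u\,y_0^{1-z}y_1^z)$ is bounded on the strip $0\le\operatorname{Re}z\le1$. On the two boundary lines its modulus is at most $\phi(y_0)$ and $\phi(y_1)$, respectively. The three-lines theorem shows that $\log\phi(y)$ is convex in $\log y$.

Now let $|x^j|_{p_j}\le1$ for all $j$. By continuity we may assume that $x$ has no zero entries. Define weights $y_k$ by $y_k^j=|x^j|^{p_j/q_{kj}}$. Then $|y_k^j|_{q_{kj}}\le1$ and $\prod_ky_k^{\theta_k}=|x|$. Hence
$$|(A\circ v)(x)|\le\phi(v|x|)\le\prod_k\phi(v_ky_k)^{\theta_k}\le\prod_k\|A\circ v_k\|_{\mathbf q_k}^{\theta_k}.\qquad∎$$

**Theorem 7.** *Let $\theta_1,\dots,\theta_r>0$ have sum $1$. For each $k\in[r]$, let $w_k$ be a weight and let $\mathbf q_k\in[1,\infty]^r$ satisfy $q_{kk}=1$. Put $1/p_j=\sum_k\theta_k/q_{kj}$. Then*
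$$\|A\|_{\mathbf p}\le\max_{\alpha\in\operatorname{supp}A}\ \prod_{k=1}^r\left(\frac{\|(A\circ w_k)^k_{\alpha_k}\|_{\mathbf q_k}}{w_k(\alpha)}\right)^{\theta_k},$$
*where the exponent $q_{kk}$ is omitted in the norm of a slice in direction $k$.*

*Proof.* Deleting zero slices changes neither side, so assume there are none. Then $b^k_s=\|(A\circ w_k)^k_s\|_{\mathbf q_k}$ is positive. Let $v_k$ be the weight obtained from $w_k$ by dividing its $k$th vector by $b^k$. Since $q_{kk}=1$,
$$\|A\circ v_k\|_{\mathbf q_k}=\max_s\|(A\circ v_k)^k_s\|_{\mathbf q_k}=1.$$
By Lemma 6, $\|A\circ v\|_{\mathbf p}\le1$ for $v=\prod_kv_k^{\theta_k}$. The matrix $A\circ v$ has the same support as $A$. Applying Lemma 5 to it with the weight $v^{-1}$ gives
$$\|A\|_{\mathbf p}\le\max_{\alpha\in\operatorname{supp}A}v(\alpha)^{-1}=\max_{\alpha\in\operatorname{supp}A}\prod_k\big(b^k_{\alpha_k}/w_k(\alpha)\big)^{\theta_k}.\qquad∎$$

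**Proof of Theorem 1.** In Theorem 7 take $\theta_k=1/r$, $w_k\equiv1$, and $q_{kj}=q$ for $j\ne k$. ∎

Any upper bounds for the slice norms can be inserted in (3). For instance, Hölder's inequality gives the explicit estimate
$$\|A\|_p^r\le\max_{\alpha\in\operatorname{supp}A}\prod_k|A^k_{\alpha_k}|_{q'},\qquad q'=\frac{(r-1)p}{r(p-1)},\quad 1<p\le r.$$
For the usual spectral norm $\|A\|_2$ of a $3$-matrix, $q'=4/3$. When $p=r=3$ one can retain cancellation by using singular values, since $\|B\|_\infty\le\sqrt{m_1m_2}\,\|B\|_2$ for a slice $B$ with $m_1$ nonzero rows and $m_2$ nonzero columns.

Theorem 7 also dominates the refinements of (1).

**Corollary 8.**

*(a) Suppose $A$ has no zero slices. Fix $k$, and let $w(\alpha)=\prod_{j\ne k}\|A^j_{\alpha_j}\|_\infty$. Then*
$$\|A\|_r^r\le\max_s\|(A\circ w)^k_s\|_\infty\le\max_s\sum_{\alpha:\,\alpha_k=s}|a_\alpha|\prod_{j\ne k}|A^j_{\alpha_j}|_1 .$$
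*The last expression is the refined bound of [N1, §3.1].*

*(b) For every $A$, with the infimum taken over all weights,*
$$\|A\|_r\le\inf_w\ \max_{\alpha\in\operatorname{supp}A}\frac{\prod_k\|(A\circ w)^k_{\alpha_k}\|_\infty^{1/r}}{w(\alpha)}\le\||A|\|_r .$$

*Proof.* We use Theorem 7 with $\theta_k=1/r$ and $q_{kj}=\infty$ for $j\ne k$.

(a) Take $w_k=w$, and $w_j(\alpha)=1/\|A^j_{\alpha_j}\|_\infty$ for $j\ne k$. The denominators in Theorem 7 multiply to $1$, and the numerators with $j\ne k$ equal $1$. This gives the first inequality. The second follows from $\|\cdot\|_\infty\le|\cdot|_1$.

(b) For the first inequality take all $w_k=w$. For the second, let $B=(|a_\alpha|+\varepsilon)$ with $\varepsilon>0$, and let $w$ be a nonnegative tuple attaining $\|B\|_r$. The equality condition in Hölder's inequality gives
$$\|B\|_r\,(w^k_s)^{r-1}=\sum_{\alpha:\,\alpha_k=s}b_\alpha\prod_{j\ne k}w^j_{\alpha_j}>0.$$
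So $w$ is a weight, and $\|(A\circ w)^k_s\|_\infty\le|(B\circ w)^k_s|_1=\|B\|_r(w^k_s)^r$. The infimum is therefore at most $\|B\|_r$. Let $\varepsilon\to0$. ∎

## 3. Proof of Theorem 2

Let $J_r$ be the all-ones $r$-matrix of order $n$. Then $\|J_r\|_p=n^{r(1-1/p)}$, and all its slices equal $J_{r-1}$.

**(a)** Let $n\ge2$. Since $r(1-1/p)=(r-1)(1-1/q)$, the matrix $J_r$ gives equality in (3), and it violates (3) with any smaller $q$. Now let $p>r$. The diagonal $r$-matrix with $n$ ones has spectral $p$-norm at least $n^{1-r/p}>1$, whereas each slice has spectral $q$-norm $1$ for every $q$.

**(b)** Sufficiency follows from (4). Conversely, applying the inequality to $J_r$ gives $N(J_{r-1})\ge n^{r-1}$.

Let $B$ be any $(r-1)$-matrix of order $n$. The maximum defining $\|B\|_\infty$ is attained at vectors with unimodular entries. By invariance we may therefore assume that the entries of $B$ sum to $\|B\|_\infty$. Averaging $B$ over independent permutations of its $r-1$ index sets gives $n^{1-r}\|B\|_\infty J_{r-1}$. Hence
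$$N(B)\ge n^{1-r}\|B\|_\infty N(J_{r-1})\ge\|B\|_\infty .$$

**(c)** Write $n=2^m$, let $W=\begin{pmatrix}1&1\\1&-1\end{pmatrix}^{\otimes m}$, and define $C$ by
$$c_\alpha=W_{\alpha_1\alpha_2}W_{\alpha_2\alpha_3}\cdots W_{\alpha_r\alpha_1}.$$
With $D_k=\operatorname{diag}(x^k)$ we have $C(x)=\operatorname{tr}(D_1W\cdots D_rW)$. The value of the slice $C^1_s$ at $(x^2,\dots,x^r)$ is $(WD_2W\cdots D_rW)_{ss}$. Since $U=W/\sqrt n$ is unitary, $\|C^1_s\|_\infty\le n^{r/2}$. By cyclic symmetry the same bound holds for all slices.

Put $S=\operatorname{diag}(1,i)^{\otimes m}$. A $2\times2$ computation gives $U^2=I$ and $(SU)^3=e^{i\pi m/4}I$. Write $r$ as a sum of twos and threes, and choose each $D_k\in\{I,S\}$ accordingly. This gives a tuple $x$ with unimodular entries and $|C(x)|=n^{r/2+1}$. In each direction, $C(x)$ is a sum of $n$ terms bounded by the slice norms. So every slice has spectral $\infty$-norm exactly $n^{r/2}$.

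Let $C_k$ be obtained from $C$ by repeating each slice in direction $k$ exactly $t$ times. Its slices have spectral $\infty$-norm $n^{r/2}$ in direction $k$, and $tn^{r/2}$ in the other directions. Repeating the entries of $x^k$ in the same way shows that
$$\|C_k\|_r\ge\frac{tn^{r/2+1}}{n\,t^{1/r}}=n^{r/2}t^{1-1/r}.$$

Let $A$ be the block-diagonal sum of $C_1,\dots,C_r$. Then (4) gives the matching upper bound for $\|A\|_r$, while (2) gives $tn^{r/2}$. The blocks of $|A|$ are all-ones matrices of spectral $r$-norm $n^{r-1}t^{1-1/r}$, and (1) gives the same value as an upper bound for $\||A|\|_r$. ∎

## 4. The cases of equality

Delete the zero slices of $A$. To treat (1) and (4) together, let $d$ be any weight with $d^k_s\ge\|A^k_s\|_\infty$ for all $k,s$. Put
$$M=\max_{\alpha\in\operatorname{supp}A}d(\alpha),\qquad E=\{\alpha\in\operatorname{supp}A:\ d(\alpha)=M\}.$$
By (4), $\|A\|_r^r\le M$.

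**Theorem 9.** *We have $\|A\|_r^r=M$ if and only if there are a nonempty box $Y=Y_1\times\dots\times Y_r$ and a tuple $u$ with unimodular entries such that*
$$\sum_{\alpha\in E\cap Y,\ \alpha_k=s}a_\alpha u(\alpha)=d^k_s\qquad\text{for all }k\in[r]\text{ and }s\in Y_k. \tag{6}$$

*Proof.* Put $\lambda=M^{1/r}$.

*Sufficiency.* Let $A_E$ agree with $A$ on $E$ and vanish elsewhere. Then $A_E=\lim_{t\to\infty}M^{-t}A\circ d^t$, so $\|A_E\|_r\le\|A\|_r$ by Lemma 5. Define
$$y^k_s=u^k_s(d^k_s)^{1/r}\ \text{ for }s\in Y_k,\qquad y^k_s=0\ \text{ otherwise}. \tag{7}$$
Summing (6) over $s$ shows that $T=\sum_{\alpha\in E\cap Y}a_\alpha u(\alpha)$ equals $|y^k|_r^r>0$ for every $k$. Thus $\prod_k|y^k|_r=T$ and $A_E(y)=\lambda T$. Hence $\|A\|_r\ge\lambda$.

*Necessity, step 1.* Suppose $\|A\|_r=\lambda$. Take any $x$ with $|x^k|_r=1$ and $A(x)=\lambda$, and write $x=u|x|$ with $u$ unimodular. Let $m=\max_{\alpha\in\operatorname{supp}A}|x(\alpha)|>0$. Let $F\subseteq\operatorname{supp}A$ be the set where this maximum is attained, and let $Y_k$ be its $k$th projection. We claim that $F\subseteq E$ and
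$$\sum_{\alpha\in F,\ \alpha_k=s}a_\alpha u(\alpha)=d^k_s\qquad(k\in[r],\ s\in Y_k). \tag{8}$$

The equality condition in Hölder's inequality gives $\sum_{\alpha_k=s}a_\alpha x(\alpha)=\lambda|x^k_s|^r$. The exponential polynomial
$$f_{k,s}(t)=\sum_{\alpha_k=s,\ x(\alpha)\ne0}a_\alpha u(\alpha)\big(|x(\alpha)|/m\big)^{it}$$
satisfies $|f_{k,s}|\le\|A^k_s\|_\infty\le d^k_s$ on $\mathbb R$. By (5),
$$\lambda|x^k_s|^r/m=\int f_{k,s}\,d\nu\le d^k_s. \tag{9}$$
For $\alpha\in F$, multiplying the $r$ inequalities (9) with $s=\alpha_k$ gives $M\le d(\alpha)$. So $\alpha\in E$, and (9) is an equality whenever $s\in Y_k$. For such $s$, continuity forces $f_{k,s}\equiv d^k_s$. Comparing constant terms gives (8).

*Step 2.* Define $y$ by (7), using this $u$ and these $Y_k$. By (8), $T=\sum_{\alpha\in F}a_\alpha u(\alpha)$ equals $|y^k|_r^r$ for every $k$. Hence
$$h(t)=\sum_{\alpha\in Y}a_\alpha y(\alpha)\big(|x(\alpha)|/m\big)^{it}$$
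satisfies $|h|\le\|A\|_r\prod_k|y^k|_r=\lambda T$ on $\mathbb R$. Its constant term is $\sum_{\alpha\in F}a_\alpha y(\alpha)=\lambda T$. The mean of $|h|^2$ over $\mathbb R$ is the sum of the squared moduli of its coefficients at distinct frequencies, so $h$ is constant. In particular, $A(y)=h(0)=\lambda T$.

Thus step 1 applies to the tuple $T^{-1/r}y$, with the same $u$. For this tuple the maximizing set is $E\cap Y$. It contains $F$, so its projections are again the sets $Y_k$. Now (8) becomes (6). ∎

Taking $d^k_s=\|A^k_s\|_\infty$ characterizes equality in (4).

Taking $d^k_s=|A^k_s|_1$, condition (6) says that every $\alpha\in\operatorname{supp}A$ with some $\alpha_k\in Y_k$ lies in $E\cap Y$ and has $a_\alpha u(\alpha)>0$. So equality holds in (1) exactly when $A$ has a nonzero direct summand, supported in $E$, that becomes nonnegative after its slices are multiplied by unimodular numbers.

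## 5. A permanent inequality for permutation groups

For $G\le S_r$ and an $r\times r$ matrix $B$ with rows $B_1,\dots,B_r$, put
$$\operatorname{per}_GB=\sum_{g\in G}\prod_{k=1}^rb_{k,g(k)},\qquad \beta_p(G)=\max_{K\le G}\frac{|K|}{\prod_k|Kk|^{1/p}} .$$

**Theorem 10.** *For $1\le p<\infty$,*
$$|\operatorname{per}_GB|\le\beta_p(G)\prod_{k=1}^r|B_k|_p,$$
*and the constant is best possible.*

For $G=S_r$ this was proved by Carlen, Lieb and Loss [CLL] when $p\ge2$, and by Bristiel and Caputo [BC] for all $p$.

We use the entropy form of Brascamp–Lieb inequalities [CC], and K. Ball's idea that extremizers are closed under convolution. Subgroup formulas for Brascamp–Lieb constants of *homomorphisms* of finite groups are due to Christ [C] in the abelian case, and to Bennett and Jeong [BJ, §6], who use Ball's idea. Our maps $g\mapsto g(k)$ are not homomorphisms. The substitute is identity (10) below, which requires summing over $k$.

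*Proof.* For sharpness, take $B_k$ to be the indicator vector of $Kk$. Then $\operatorname{per}_GB\ge|K|$ and $|B_k|_p=|Kk|^{1/p}$.

Let $H$ denote Shannon entropy. For a random element $\sigma$ of $G$ put
$$\Phi(\sigma)=H(\sigma)-\frac1p\sum_kH(\sigma(k)).$$
This is a continuous function of the law of $\sigma$, so it has a maximum $\Phi^*$.

*Step 1: maximizers are closed under convolution.* Let $\sigma,\tau$ be independent random elements of $G$, and let $\pi=\tau\sigma$. By independence,
$$H(\pi(k)\mid\sigma(k))=\sum_j\Pr[\sigma(k)=j]\,H(\tau(j)).$$
Since $\sigma$ is a permutation, $\sum_k\Pr[\sigma(k)=j]=1$ for each $j$. Hence
$$\sum_kH(\pi(k)\mid\sigma(k))=\sum_jH(\tau(j)). \tag{10}$$
By the chain rule, and because further conditioning does not increase entropy,
$$\sum_k\big[H(\sigma(k))+H(\tau(k))\big]=\sum_kH(\sigma(k),\pi(k))\ge\sum_k\big[H(\pi(k))+H(\sigma(k)\mid\pi)\big].$$
Also $H(\sigma)+H(\tau)=H(\sigma,\pi)=H(\pi)+H(\sigma\mid\pi)$. Therefore
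$$\Phi(\sigma)+\Phi(\tau)\le\Phi(\pi)+\Big[H(\sigma\mid\pi)-\frac1p\sum_kH(\sigma(k)\mid\pi)\Big].$$
The bracket is an average of values of $\Phi$ at conditional laws of $\sigma$, so it is at most $\Phi^*$. Thus if $\sigma$ and $\tau$ are maximizers, so is $\pi$.

*Step 2: $\Phi^*\le\log\beta_p(G)$.* Left multiplication by a fixed element of $G$ does not change $\Phi$. So some maximizing law $\mu$ gives positive mass to the identity. Let $K$ be the subgroup generated by its support. The random walk on $K$ with step law $\mu$ is irreducible and aperiodic. Hence the convolution powers of $\mu$ converge to the uniform law on $K$. By step 1 and continuity this law is a maximizer, and so
$$\Phi^*=\log|K|-\frac1p\sum_k\log|Kk|\le\log\beta_p(G).$$

*Step 3: the inequality.* We may assume that $B\ge0$, that all $|B_k|_p=1$, and that $Z=\operatorname{per}_GB>0$. Let $\Pr[\sigma=g]=Z^{-1}\prod_kb_{k,g(k)}$. Then
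$$\log Z=H(\sigma)+\frac1p\sum_k\mathbb E\log b_{k,\sigma(k)}^p .$$
Each $(b_{kj}^p)_j$ is a probability vector, so Gibbs' inequality gives $\mathbb E\log b^p_{k,\sigma(k)}\le-H(\sigma(k))$. Hence $\log Z\le\Phi(\sigma)\le\log\beta_p(G)$. ∎

## 6. Proofs of Theorem 3 and Corollary 4

Note that
$$C_p(G)=\frac{\beta_p(G)}{|G|}\prod_k|Gk|^{1/p}. \tag{11}$$

**Proof of Theorem 3.** The lower bound is immediate. For the upper bound we take power means over orbits, as is done in [N2] for two indices. For a nonnegative tuple $x$, define the tuple $z_p$ by
$$(z_p)^k_s=\Big(\frac1{|Gk|}\sum_{j\in Gk}(x^j_s)^p\Big)^{1/p}.$$
The vector $z_p^k$ depends only on the orbit of $k$.

By $G$-symmetry, $A(x)=A(x^{g(1)},\dots,x^{g(r)})$ for all $g\in G$. Averaging over $G$ gives
$$A(x)=\frac1{|G|}\sum_\alpha a_\alpha\operatorname{per}_GB^\alpha,$$
where $b^\alpha_{kj}=x^j_{\alpha_k}$ for $j\in Gk$, and $b^\alpha_{kj}=0$ otherwise. Row $k$ of $B^\alpha$ has $\ell^p$-norm $|Gk|^{1/p}(z_p)^k_{\alpha_k}$. Since $A\ge0$, Theorem 10 and (11) give
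$$A(x)\le C_p(G)\,A(z_p). \tag{12}$$
The norm $\|A\|_p$ is attained at a nonnegative tuple of $\ell^p$-unit vectors, and then all $|z_p^k|_p=1$. This proves the upper bound.

*Sharpness.* Define $A$ of order $r$ by $a_\alpha=1$ if the map $k\mapsto\alpha_k$ belongs to $G$, and $a_\alpha=0$ otherwise. It is $G$-symmetric, and $A(x)=\operatorname{per}_G(x^k_j)_{k,j}$. So $\|A\|_p=\beta_p(G)$ by Theorem 10.

If $x$ is admissible in the definition of $\eta_G^{(p)}$, then $A(x)=|G|\prod_kx^k_k$. Moreover, $\sum_{k\in O}|x^k_k|^p\le1$ for each orbit $O$. The AM–GM inequality gives
$$\eta_G^{(p)}(A)\le|G|\prod_k|Gk|^{-1/p}.$$
By (11), the upper bound is attained.

*Maximizing tuples.* Let $p>t:=p(G)$. The trivial subgroup shows that $t\ge1$, because $|G|\le\prod_k|Gk|$. If $x$ attains $\|A\|_p$, so does $|x|$. Apply (12) to $|x|$ with the exponent $t$. Since $C_t(G)=1$,
$$\|A\|_p\le A(z_t)\le\|A\|_p\prod_k|z_t^k|_p .$$
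By the power mean inequality, $z_t\le z_p$ entrywise, and $|z_p^k|_p=1$. Hence $z_t=z_p$. Power means of different orders agree only on constant families, so $|x^j|=|x^k|$ for all $j\in Gk$. ∎

**Proof of Corollary 4.** We first show that $p_0(j)=j\log j/\log j!$ is strictly decreasing for $j\ge2$. Telescoping gives $j\log j=\sum_{l=2}^j(1+\psi(l))\log l$, where
$$\psi(l)=\frac{(l-1)\log\frac l{l-1}}{\log l}=\sum_{m\ge1}\frac1{m(m+1)}\cdot\frac{1-l^{-m}}{\log l}.$$
The function $(1-e^{-my})/y$ is strictly decreasing for $y>0$, so $\psi$ is positive and strictly decreasing. Now $p_0(j)$ is the average of $1+\psi(2),\dots,1+\psi(j)$ with weights $\log2,\dots,\log j$. It is therefore strictly decreasing, and $1<p_0(r)<p_0(2)=2$ for $r\ge3$.

Next put $f(j)=\frac1j\log j!-\frac1p\log j$. Then $f(1)=0$, and
$$f(j)=\Big(\frac1{p_0(j)}-\frac1p\Big)\log j\qquad(j\ge2).$$
Both factors increase with $j$, so $f(j)\le\max\{0,f(r)\}$ for $1\le j\le r$.

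A subgroup $K\le S_r$ with orbit sizes $r_1,\dots,r_\ell$ has order at most $\prod_jr_j!$. Hence
$$\log\frac{|K|}{\prod_k|Kk|^{1/p}}\le\sum_jr_jf(r_j)\le\max\{0,\ rf(r)\}.$$
The trivial subgroup and $S_r$ attain the two values on the right. So $\beta_p(S_r)=\max\{1,r!/r^{r/p}\}$, which is the constant of [BC]. By (11), $C_p(S_r)=\max\{1,r^{r/p}/r!\}$. This equals $1$ exactly when $p\ge p_0(r)$, and Theorem 3 completes the proof. ∎

For $G=S_r$ the extremal matrix is the adjacency matrix of a single edge. The threshold $p_0(r)$ is therefore also sharp for $r$-uniform hypergraphs.
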